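\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oct}{\mathsf{oct}}
\newcommand{\rank}{\mathsf{rank}}

\begin{document}
\title{On Finding Maximum Matchings of Nearly Bipartite Graphs in NC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chatterjee, Ghosh, Gurjar, Raj and Thierauf~\cite{CGGRT26} recently placed bipartite matching in NC. We extend this to all $n$-vertex graphs that can be made bipartite by deleting $2^{O(\log^{1/3} n)}$ vertices. More generally, if $k$ deletions suffice, then maximum matching reduces in deterministic NC to a single instance with $O(k^4\log^2 n)$ vertices. The deleted vertices need not be given. Whether matching in arbitrary graphs is in NC remains open.
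\end{abstract}

\section{Introduction}

Maximum matchings in general graphs can be found in polynomial time~\cite{Edm65} and in randomized NC~\cite{Lov79,KUW86,MVV87}. Removing the randomness from the parallel algorithms is one of the oldest problems in derandomization. Fenner, Gurjar and Thierauf~\cite{FGT16} did so for bipartite graphs at the price of quasipolynomially many processors, and Svensson and Tarnawski~\cite{ST17} did the same for all graphs. Polynomially many processors suffice for planar graphs and some related classes~\cite{AV20,EV21}.

This year, Chatterjee, Ghosh, Gurjar, Raj and Thierauf~\cite{CGGRT26} settled the bipartite case, using the subspace designs of Guruswami and Kopparty~\cite{GK16}. Kopparty and Saraf~\cite{KS26} then gave a smaller criterion based on Wronskians. Both criteria detect violations of Hall's condition. Neither sees the parity obstructions that odd cycles create.

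It is natural to ask how many odd cycles can be tolerated. An {\em odd cycle transversal} of $G$ is a set $X$ of vertices such that $G-X$ is bipartite, and $\oct(G)$ denotes the least size of one. Given $X$, we can guess for each $x\in X$ whether it is matched to the left side, to the right side, or to neither, and then call the bipartite algorithm. This takes $3^{|X|}$ guesses, so it is an NC algorithm only for $|X|=O(\log n)$.

In this paper we show that the whole bipartite part of the graph can be replaced, in NC, by a graph with $O(|X|^2)$ vertices. We did not succeed in placing general matching in NC. What we prove is that its remaining difficulty is governed by $\oct(G)$, and not by the size of $G$.

\subsection{The Reduction}

Graphs are simple, and $\nu(G)$ is the size of a maximum matching of $G$. All algorithms are deterministic.

\begin{theorem}\label{thm:main}
There is an NC algorithm which, given a graph $G$ with $n$ vertices, outputs a graph $G'$ and an integer $c$ such that
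$$\nu(G)=\nu(G')+c \qquad\mbox{and}\qquad |V(G')|=O(k^4\log^2 n),\quad\mbox{where } k=\oct(G).$$
Any maximum matching of $G'$ can be converted in NC into a maximum matching of $G$. If an odd cycle transversal $X$ is supplied, then one can have $|V(G')|=O(|X|^2)$.
\end{theorem}

The algorithm of~\cite{ST17} finds a perfect matching in an $m$-vertex graph, if there is one, in time $O(\log^3 m)$ with $2^{O(\log^3 m)}$ processors. It extends to maximum matchings by adding $j$ vertices adjacent to all old vertices, for all $j\le m$ in parallel. Running it on $G'$, and noting that $2^{O((\log\log n)^3)}\le n^{O(1)}$, we get the following.

\begin{corollary}\label{cor:main}
A maximum matching of an $n$-vertex graph $G$ with $\oct(G)\le k$, $k\ge2$, can be found in time $(\log n)^{O(1)}$ with $n^{O(1)}\cdot 2^{O(\log^3 k)}$ processors. In particular, maximum matching is in NC for graphs with $\oct(G)\le 2^{O(\log^{1/3}n)}$.
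\end{corollary}

Any improvement of~\cite{ST17} will widen this range. Reaching $\oct(G)\le n^{\varepsilon}$, for any fixed $\varepsilon>0$, is equivalent to solving the general problem, by padding.

\subsection{The Criterion}\label{sec:criterion}

The heart of the reduction is an explicit algebraic test that says which vertices of a network to keep.

Let $D$ be a digraph on $[m]$, without loops or parallel arcs. For vertex sets $A,B$, an {\em $(A,B)$-cut} is a set of vertices meeting every directed path from $A$ to $B$. It may contain vertices of $A$ and $B$. By Menger's theorem, the least size of such a cut is the maximum number $\lambda_D(A,B)$ of vertex-disjoint paths from $A$ to $B$.

Fix disjoint sets $S,T\subseteq[m]$ of {\em terminals}. Form $D^+$ by adding, for each $v\in[m]$, a copy $v'=m+v$ with the same in-neighbours as $v$ and no out-neighbours. Put
$$N=2m,\qquad d=8N^2,\qquad e=2Nd.$$
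For $i,j\in[N]$, consider the linear map that sends a polynomial $a(x)\in\Q[x]$ of degree less than $d$ to the first $d$ Taylor coefficients of
$$(x-i)^e\cdot a(x)$$
at the point $-j$. Let $\Gamma_{ij}$ be its $d\times d$ matrix, acting on row vectors. It is invertible, because $(x-i)^e$ is a unit modulo $(x+j)^d$.

Let $\Lambda$ be the $N\times N$ block matrix whose $(u,v)$ block is $\Gamma_{uu}^{-1}\Gamma_{uv}$ if $u\to v$ is an arc of $D^+$, and is zero otherwise. Define
$$W(t)=(I-t\Lambda)^{-1}=\sum_{\ell\ge0}t^\ell\Lambda^\ell.$$
We write $W(t)[U,V]$ for the submatrix with block rows $U$ and block columns $V$. With two indeterminates $s,t$, attach to each $v\in[m]$ the Kronecker product
$$E_v=W(s)[S,v']\otimes W(t)[v,T]^{\top},$$
which has $|S||T|d^2$ rows and $d^2$ columns.

Let $\cO$ be the ring of rational functions in $t$ over $\Q(s)$ with no pole at $t=0$. The entries of the $E_v$ lie in $\cO$. Let $\cM$ be the $\cO$-module generated by the columns of $E_1,\ldots,E_m$. Then $\cM/t\cM$ is a vector space over $\Q(s)$. Let $\rho_v$ be the dimension of its subspace spanned by the columns of $E_1,\ldots,E_v$, with $\rho_0=0$. Call $v$ {\em heavy} if
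$$\rho_v-\rho_{v-1}\ge d^2/2.$$

\begin{theorem}\label{thm:heavy}
There are at most $2|S||T|$ heavy vertices. For every $A\subseteq S$ and $B\subseteq T$, some minimum $(A,B)$-cut of $D$ consists only of terminals and heavy vertices.
\end{theorem}

The differences $\rho_v-\rho_{v-1}$ can be read off from the characteristic polynomials of $m+1$ matrices of polynomial size over $\Q[s,t]$. So the heavy vertices can be found in NC. The details are in the appendix.

\section{Proof of Theorem~\ref{thm:main}}

We use the following result of~\cite{CGGRT26}: a maximum-weight perfect matching in a bipartite graph with polynomially bounded integer weights can be found in NC. By the standard reductions, maximum bipartite matchings and minimum $(A,B)$-cuts can also be found in NC.

\subsection{Preliminaries: Wronskians and Disjoint Paths}

The first two lemmas are due to Kopparty and Saraf~\cite{KS26}, up to the choice of parameters. We include the short proofs.

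\begin{lemma}\label{lem:wr}
Let $\mathcal P\subseteq\Q[x]$ be an $h$-dimensional space of polynomials of degree at most $\Delta$. Let $\gamma_1,\gamma_2,\ldots$ be finitely many distinct points, and suppose that for each $i$ some nonzero member of $\mathcal P$ vanishes to order at least $\mu_i$ at $\gamma_i$. Then
$$\sum_i(\mu_i-h+1)\le h\Delta.$$
\end{lemma}
\begin{proof}
The Wronskian of a basis of $\mathcal P$ is nonzero (see~\cite{BD10}) and has degree at most $h\Delta$. Up to a scalar, it does not depend on the basis. Choosing a basis that contains the member for $\gamma_i$ shows that it vanishes to order at least $\mu_i-h+1$ there.
\end{proof}

\begin{lemma}\label{lem:corank}
Let $U,V\subseteq[N]$ have the same size, and let $F\subseteq U\times V$ contain a perfect matching. Consider the $U\times V$ block matrix whose $(i,j)$ block is $\Gamma_{ij}$ for $(i,j)\in F$ and zero otherwise. Its corank is at most $d/4$.
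\end{lemma}
\begin{proof}
View row vectors as tuples $(a_i(x))_{i\in U}$. The tuples with $\deg a_i<d-2N$ for all $i$ form a subspace of codimension $2N|U|\le d/4$. It is enough to show that this subspace meets the left kernel only in zero.

Suppose $(a_i)$ is a nonzero tuple in both. Let $U_0=\{i: a_i\ne0\}$ and $P_i=(x-i)^ea_i$. Let $\mathcal P$ be the span of the $P_i$, and let $h\le N$ be its dimension.

If $h<|U_0|$, then Lemma~\ref{lem:wr}, applied at $h+1$ points of $U_0$, gives $(h+1)(e-h+1)\le h(e+d)$. This says $e\le hd+h^2-1<2Nd$, which is false. So the $P_i$ with $i\in U_0$ are linearly independent, and $h=|U_0|$.

Since $F$ contains a perfect matching, $U_0$ has at least $h$ neighbours $j\in V$. For each of them, $\sum_{i:(i,j)\in F}P_i$ is nonzero by independence. It vanishes to order at least $d$ at $-j$, because $(a_i)$ is in the left kernel. Now Lemma~\ref{lem:wr} gives
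$$h(e-h+1)+h(d-h+1)\le h(e+d-2N).$$
Hence $h\ge N+1$, a contradiction.
\end{proof}

The block $W(t)[u,v]$ is a sum over the walks from $u$ to $v$ in $D^+$. A walk of length $\ell$ contributes $t^\ell$ times the product of the blocks of $\Lambda$ along it. The next lemma says that $W$ detects all families of disjoint paths.

\begin{lemma}\label{lem:link}
For all $U,V\subseteq[N]$, we have $\rank\; W(t)[U,V]\ge d\cdot\lambda_{D^+}(U,V)-d/4$ over $\Q(t)$.
\end{lemma}
\begin{proof}
Take a maximum family of disjoint paths from $U$ to $V$. Passing to a submatrix, we may assume that $U$ and $V$ are exactly the sets of first and last vertices of these paths. Write $\overline U,\overline V$ for their complements in $[N]$.

If $y$ is supported on $V$ and $z=W(t)y$ vanishes on $U$, then $z$ is supported on $\overline U$ and $(I-t\Lambda)z$ vanishes on $\overline V$. So the corank of $W(t)[U,V]$ is at most that of $(I-t\Lambda)[\overline V,\overline U]$.

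The latter corank can only grow when we set $t=-1$. After multiplying each block row $u$ by $\Gamma_{uu}$, we get the matrix of Lemma~\ref{lem:corank}, where $F\subseteq\overline V\times\overline U$ consists of the arcs and the pairs $(u,u)$. This $F$ contains a perfect matching: match each non-final vertex of a path to its successor, and each vertex off the paths to itself.
\end{proof}

We also need a standard property of closest cuts (see~\cite{KW20}). Fix $A,B\subseteq[m]$. For an $(A,B)$-cut $C$ of $D$, let $R(C)$ be the set of vertices reachable from $A\setminus C$ in $D-C$.

\begin{lemma}\label{lem:closest}
Among the minimum $(A,B)$-cuts of $D$, let $C$ be one with $|R(C)|$ least. Then for every $v\in C\setminus A$,
$$\lambda_{D^+}(A,\,C\cup\{v'\})=|C|+1.$$
\end{lemma}
\begin{proof}
First, any minimum cut $C$ is determined by $R=R(C)$. Indeed, consider the vertices outside $R$ that lie in $A$ or have an in-neighbour in $R$. They all belong to $C$, and they form an $(A,B)$-cut because $R\cap B=\emptyset$. So they are all of $C$. In particular, $v$ has an in-neighbour in $R(C)$.

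Suppose that $D^+$ has an $(A,C\cup\{v'\})$-cut $C_1$ with $|C_1|\le|C|$. There are $|C|$ disjoint paths from $A$ to $C$ in $D$, and $C_1$ meets each of them. So $|C_1|=|C|$ and $C_1\subseteq[m]$. A path from $A$ that avoids $C_1$ also avoids $C$. Therefore $C_1$ is a minimum $(A,B)$-cut with $R(C_1)\subseteq R(C)$. The choice of $C$ forces $R(C_1)=R(C)$, and so $C_1=C$. But $C$ does not separate $A$ from $v'$, which has an in-neighbour in $R(C)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:heavy}}

The ring $\cO$ is a principal ideal domain, so $\cM$ is free, of rank at most $|S||T|d^2$. The nonnegative numbers $\rho_v-\rho_{v-1}$ add up to this rank. Hence at most $2|S||T|$ vertices are heavy.

Now fix $A\subseteq S$ and $B\subseteq T$. Take $C$ as in Lemma~\ref{lem:closest}, let $R=R(C)$, and let $v\in C$ be a nonterminal. We show that $v$ is heavy, by building a linear map on $\cM/t\cM$ that has large rank on $E_v$ and kills every other $E_u$. The map is a tensor product. Its first factor deals with the vertices beyond $C$, and its second factor deals with the rest.

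\paragraph{The first factor:}
By Lemmas~\ref{lem:link} and~\ref{lem:closest},
$$\rank\; W(s)[A,C\cup\{v'\}]\ \ge\ |C|d+3d/4\ \ge\ \rank\; W(s)[A,C]+3d/4.$$
So there is a matrix $\alpha$ over $\Q(s)$ with $p\ge 3d/4$ rows, with block columns indexed by $S$ and zero outside $A$, such that
\begin{align}\label{eq:alpha}
\alpha\cdot W(s)[S,C]=0,\qquad \rank\big(\alpha\cdot W(s)[S,v']\big)=p.
\end{align}
Let $u\in[m]\setminus(R\cup C)$. Then $u$ has no in-neighbour in $R$, so every walk from $A$ to $u'$ visits $C$. Splitting each walk at its {\em last} visit to $C$ gives $W(s)[A,u']=W(s)[A,C]\cdot\Theta$, for some matrix $\Theta$ of power series in $s$. Thus
\begin{align}\label{eq:beyond}
\alpha\cdot W(s)[S,u']=0\qquad\mbox{for } u\in[m]\setminus(R\cup C).
\end{align}

\paragraph{The second factor:}
Since $C$ is a minimum cut, there are $|C|$ disjoint paths from $C$ to $B$. By Lemma~\ref{lem:link}, the column space of $W(t)[C,B]$ has codimension at most $d/4$. So its vectors that are supported on the block of $v$ form a space of dimension $q\ge 3d/4$.

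Let the columns of a $d\times q$ matrix $Q$ be a basis of this space. Among the $q\times q$ submatrices of $Q$, pick one whose determinant has the least order at $t=0$, and multiply $Q$ on the right by its inverse. By Cramer's rule, $Q$ now has no pole at $t=0$. It also contains an identity submatrix, so it has rank $q$ modulo $t$.

By the choice of $Q$, there is a matrix $\beta$ over $\Q(t)$, with block rows indexed by $T$ and zero outside $B$, such that
\begin{align}\label{eq:beta}
W(t)[v,T]\cdot\beta=Q,\qquad W(t)[u,T]\cdot\beta=0\quad\mbox{for } u\in C\setminus\{v\}.
\end{align}
Let $u\in R$. Every walk from $u$ to $B$ visits $C$. Splitting each walk at its {\em first} visit to $C$ gives
$$W(t)[u,B]=\sum_{w\in C}\Psi_{uw}(t)\cdot W(t)[w,B],$$
where $\Psi_{uw}$ is the sum over the walks from $u$ to $w$ that meet $C$ only at their end. As $u\notin C$, these walks have positive length, and the power series $\Psi_{uw}$ is divisible by $t$. Together with~\eqref{eq:beta}, this gives
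\begin{align}\label{eq:before}
W(t)[u,T]\cdot\beta=\Psi_{uv}(t)\cdot Q\equiv0\pmod t\qquad\mbox{for }u\in R.
\end{align}

\paragraph{Combining the factors:}
Let $\varphi=\alpha\otimes\beta^\top$. For every $u\in[m]$,
$$\varphi\cdot E_u=\big(\alpha\cdot W(s)[S,u']\big)\otimes\big(W(t)[u,T]\cdot\beta\big)^\top,$$
and the first factor does not involve $t$. There are four cases:
\begin{itemize}
\item If $u\notin R\cup C$, this matrix is zero, by~\eqref{eq:beyond}.
\item If $u\in C\setminus\{v\}$, it is zero, by~\eqref{eq:beta}.
\item If $u\in R$, its entries lie in $t\cO$, by~\eqref{eq:before}.
\item If $u=v$, its entries lie in $\cO$, and it has rank $pq$ modulo $t$, by~\eqref{eq:alpha} and~\eqref{eq:beta}.
\end{itemize}
So $\varphi$ maps $\cM$ into $\cO^{pq}$, even though $\beta$ may have poles. It therefore induces a $\Q(s)$-linear map $\cM/t\cM\to\Q(s)^{pq}$. This map kills the columns of $E_1,\ldots,E_{v-1}$ and has rank $pq$ on those of $E_v$. Hence
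$$\rho_v-\rho_{v-1}\ge pq\ge 9d^2/16,$$
and $v$ is heavy. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

We first use Theorem~\ref{thm:heavy} to shrink a bipartite graph while keeping its behaviour on a given set of vertices.

\begin{lemma}\label{lem:mimic}
Given a bipartite graph $H$ and a set $K\subseteq V(H)$, one can compute in NC an integer $c_0$ and a bipartite graph $H'$ with $O(|K|^2)$ vertices, including those of $K$, such that
$$\nu(H-Y)=\nu(H'-Y)+c_0\qquad\mbox{for all }Y\subseteq K.$$
\end{lemma}
\begin{proof}
Find a maximum matching $M$ of $H-K$. Direct the other edges of $H$ from left to right, and contract the edges of $M$. Add a set $S_0$ of $|K|$ new vertices, with arcs to all unmatched left vertices outside $K$. Likewise, add a set $T_0$ of $|K|$ new vertices, with arcs from all unmatched right vertices outside $K$. Call this digraph $D$. Let $S$ consist of $S_0$ and the left vertices of $K$, and let $T$ consist of $T_0$ and the right vertices of $K$. No arc enters $S$ or leaves $T$.

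The difference $\nu(H-Y)-|M|$ is the maximum number of disjoint $M$-augmenting paths in $H-Y$. Each of these paths has an end in $K$, since $M$ is maximum in $H-K$. So there are at most $|K|$ of them, and their ends outside $K$ can be extended to distinct vertices of $S_0\cup T_0$. Conversely, a path from $S\setminus Y$ to $T\setminus Y$ in $D$ becomes an augmenting path of $H-Y$ once its vertices in $S_0\cup T_0$ are dropped. Hence
\begin{align}\label{eq:aug}
\nu(H-Y)=|M|+\lambda_D(S\setminus Y,\,T\setminus Y).
\end{align}

Let $Z$ be the set of heavy nonterminals of $D$. By Theorem~\ref{thm:heavy}, $|Z|\le8|K|^2$. Define a digraph $D'$ on $S\cup T\cup Z$, with an arc $u\to v$ whenever $u\neq v$ and $D$ has a path from $u$ to $v$ whose interior avoids $S\cup T\cup Z$. It is computed by transitive closure.

For $A\subseteq S$ and $B\subseteq T$ we have $\lambda_{D'}(A,B)=\lambda_D(A,B)$. Indeed, disjoint paths of $D$ shortcut to disjoint paths of $D'$. In the other direction, the minimum cut given by Theorem~\ref{thm:heavy} is also an $(A,B)$-cut of $D'$, since a path of $D'$ avoiding it would expand to a walk of $D$ avoiding it.

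Finally, we turn $D'$ back into a bipartite graph $H'$. Put $S$ on the left and $T$ on the right. Replace each $z\in Z$ by a left vertex and a right vertex, joined by an edge. For each arc $u\to v$, join the left vertex of $u$ to the right vertex of $v$. The $|Z|$ edges of the first kind form a matching. Its augmenting paths in $H'-Y$ are the paths of $D'$ from $S\setminus Y$ to $T\setminus Y$. So
$$\nu(H'-Y)=|Z|+\lambda_{D'}(S\setminus Y,\,T\setminus Y).$$
Comparing with~\eqref{eq:aug} proves the lemma, with $c_0=|M|-|Z|$.
\end{proof}

Now let $X$ be an odd cycle transversal of $G$. If none is supplied, we use Theorem~\ref{thm:oct} below to find one of size $O(k^2\log n)$. Fix a bipartition of $G-X$.

\paragraph{Narrowing the interface:}
Form $G_1$ by replacing each $x\in X$ with a path on five vertices
$$\ell_x,\ a_x,\ x,\ b_x,\ r_x.$$
The old edges from $x$ to the right side now end at $\ell_x$. Those to the left side now end at $r_x$. Those inside $X$ stay at $x$. We claim that
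\begin{align}\label{eq:split}
\nu(G_1)=\nu(G)+2|X|.
\end{align}
A matching of $G$ covers at most one of $\ell_x,x,r_x$, so it can be extended by two edges of each path.

Conversely, take a matching $M_1$ of $G_1$, and suppose that its old edges cover $j_x$ of the vertices $\ell_x,x,r_x$. Then $M_1$ has at most $\min(2,3-j_x)$ edges on the path of $x$. For each $x$ with $j_x\ge2$, in parallel, discard $j_x-1$ of these old edges. The remaining old edges form a matching of $G$ of size at least $|M_1|-2|X|$. This proves~\eqref{eq:split}, and it converts maximum matchings of $G_1$ into maximum matchings of $G$ in NC.

\paragraph{Shrinking the bipartite part:}
The graph $H=G_1-X$ is bipartite, with $\ell_x,b_x$ on the left and $a_x,r_x$ on the right. Let $K=\{a_x,b_x: x\in X\}$. Let $J$ be the graph on $X\cup K$ formed by the edges of $G_1$ that meet $X$. Then $G_1$ is the union of $J$ and $H$, and these two graphs share only the vertices of $K$. Apply Lemma~\ref{lem:mimic} to $H$ and $K$, and let $G'$ be the union of $J$ and $H'$. It has $O(|X|^2)$ vertices.

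Classifying matchings by the set $Y$ of vertices of $K$ that they reserve for $J$, we get
$$\nu(G_1)=\max_{Y\subseteq K}\big(\nu(J[X\cup Y])+\nu(H-Y)\big)
=c_0+\max_{Y\subseteq K}\big(\nu(J[X\cup Y])+\nu(H'-Y)\big)=c_0+\nu(G').$$
So $\nu(G)=\nu(G')+c$ with $c=c_0-2|X|$.

\paragraph{Lifting a matching:}
Given a maximum matching of $G'$, let $M_J$ be its part in $J$, and let $Y$ be the set of vertices of $K$ that $M_J$ covers. Then $\nu(G')=|M_J|+\nu(H'-Y)$. Find a maximum matching of the bipartite graph $H-Y$ and add $M_J$ to it. The result is a matching of $G_1$ of size $\nu(G')+c_0=\nu(G_1)$, which we convert into a maximum matching of $G$ as above. \qed

\subsection{Relationship to earlier work}

The proof draws on several known ideas.
\begin{itemize}
\item The matrices $\Gamma_{ij}$ are square versions of the blocks in the criterion of~\cite{KS26}, which in turn follows~\cite{CGGRT26}. There they test one graph. Here it matters that the same matrices work for all of the exponentially many pairs $(A,B)$, which the algorithm never lists. Expressing connectivity by ranks of submatrices of $(I-\Lambda)^{-1}$ is familiar from network coding, where random scalars are used~\cite{CLL13}.

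\item Small sets containing a minimum cut for every pair $(A,B)$ come from the cut-covering lemma of Kratsch and Wahlstr\"om~\cite{KW20}. So do the copies $v'$, the use of tensor products, and the passage from $D$ to $D'$. Their algorithm is randomized. It is also sequential, since it removes one irrelevant vertex and then starts again.

\item He, Li and Wahlstr\"om~\cite{HLW21} cover closest cuts in acyclic digraphs with quadratically many vertices. Their algorithm is randomized, and it relies on a topological order. The digraph in Lemma~\ref{lem:mimic} has cycles. In our proof, the order of vanishing at $t=0$ takes the place of the topological order, through~\eqref{eq:before}. This lets us select all the vertices in one parallel step.

\item Replacing part of a graph by a small matching-mimicking network is the method of Eppstein and Vazirani~\cite{EV21}, who use it in NC for a bounded number of terminals. See~\cite{Wah24} for randomized sequential constructions of related networks.
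\end{itemize}

\section{Finding an odd cycle transversal}\label{sec:oct}

It remains to find $X$ when it is not given. As in~\cite{RSV04}, we use cuts in a doubled graph. Our sources and sinks are segments of a path, because a segment that misses an optimal transversal is coloured correctly by alternation.

Aggarwal and Anderson~\cite{AA88} reduce the construction of a depth-first search tree, in NC, to minimum-weight bipartite perfect matching with polynomially bounded weights (see also~\cite{GG17}). By~\cite{CGGRT26}, such a tree can therefore be found in NC.

\begin{theorem}\label{thm:oct}
Given an $n$-vertex graph $G$, one can find in NC an odd cycle transversal of size at most $5k^2(\log_2n+1)$, where $k=\oct(G)$.
\end{theorem}
\begin{proof}
We first describe one step, on a connected graph $G_0$ with $n_0$ vertices and $\oct(G_0)=k_0$.

Compute a depth-first search tree. Let $P=(p_1,p_2,\ldots)$ be the path from the root to the deepest vertex whose subtree has more than $n_0/2$ vertices. The subtrees hanging off $P$ have at most $n_0/2$ vertices each, and no edge joins two of them. So every component of $G_0-P$ has at most $n_0/2$ vertices.

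Let $\widetilde G_0$ have vertex set $V(G_0)\times\mathbb Z_2$, with an edge between $(u,b)$ and $(v,b+1)$ for every edge $uv$ and every $b$. For a segment $I$ of $P$, let $\kappa(I)$ be the size of a minimum vertex cut of $\widetilde G_0$ between
$$\{(p_i,i): p_i\in I\}\qquad\mbox{and}\qquad\{(p_i,i+1): p_i\in I\}.$$
Compute these cuts for all segments in parallel. Then, by a shortest path computation, partition $P$ into segments so that the sum of their values $\kappa(I)$ is least. Let $X_0$ be the set of vertices of $G_0$ that have a copy in one of the chosen cuts.

{\em Every odd cycle that meets $P$ also meets $X_0$.} Indeed, an odd cycle through $p_i$ lifts to a path from $(p_i,i)$ to $(p_i,i+1)$, and this path meets the cut of the segment containing $p_i$.

{\em We have $|X_0|\le5k_0^2$.} Let $X^*$ be a minimum odd cycle transversal of $G_0$, and suppose that $I$ misses $X^*$. Since $I$ is connected, $G_0-X^*$ has a proper $2$-colouring $\chi$ with $\chi(p_i)=i \bmod 2$ on $I$. After the $2k_0$ copies of vertices of $X^*$ are deleted from $\widetilde G_0$, the value $b+\chi(v)$ is constant along every path. So $\kappa(I)\le2k_0$. Also, $\kappa(I)\le1$ if $I$ is a single vertex. Now $P$ splits into at most $k_0$ single vertices of $X^*$ and at most $k_0+1$ segments missing $X^*$. Hence $|X_0|\le k_0+2k_0(k_0+1)\le5k_0^2$.

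The algorithm runs in rounds. In each round it performs this step on all components of the current graph, adds the sets $X_0$ to the output, and deletes the paths $P$. Component sizes halve, so nothing is left after at most $\log_2n+1$ rounds. The components in one round are disjoint subgraphs of $G$, so their values $k_0$ add up to at most $k$. Each round thus contributes at most $5k^2$ vertices.

Finally, take an odd cycle of $G$, and consider the first round in which one of its vertices is deleted. In that round the cycle lies inside one component and meets its path $P$. So it meets the output.
\end{proof}

\appendix
\section{Computing the heavy vertices}

Let $r$ be the rank of $\cM$. For $0\le v\le m$, let
$$F_v=\big[\,E_1\mid\cdots\mid E_v\mid tE_{v+1}\mid\cdots\mid tE_m\,\big],$$
and let $\delta_v$ be the least order at $t=0$ of an $r\times r$ minor of $F_v$. By the Cauchy--Binet formula, $\delta_v$ depends only on the $\cO$-module $\cM_v$ generated by the columns of $F_v$.

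We have $t\cM\subseteq\cM_v\subseteq\cM$, and $\cM_v/t\cM$ has dimension $\rho_v$. Extend a basis of $\cM_v/t\cM$ to one of $\cM/t\cM$. Since $\cO$ is a local ring, this lifts to a basis $b_1,\ldots,b_r$ of $\cM$. Then
$$b_1,\ldots,b_{\rho_v},\ tb_{\rho_v+1},\ldots,tb_r$$
is a basis of $\cM_v$. So $\delta_v=\delta_m+r-\rho_v$, and therefore
$$\rho_v-\rho_{v-1}=\delta_{v-1}-\delta_v.$$

To find $\delta_v$, consider $\det(I+zF_vF_v^\top)$ as a polynomial in $z$. The coefficient of $z^j$ is the sum of the squares of the $j\times j$ minors of $F_v$. A nonempty sum of squares of nonzero elements of $\Q(s)$ is nonzero, so the lowest terms in $t$ cannot cancel. Hence this polynomial has degree $r$ in $z$, and its leading coefficient has order exactly $2\delta_v$ at $t=0$.

We may replace $W(s)$ and $W(t)$ by the adjugates of $I-s\Lambda$ and $I-t\Lambda$. This multiplies every $E_v$ by the same unit of $\cO$, and changes no $\delta_v$. The entries of $\Gamma_{ij}$ are coefficients of the polynomials $(y-j-i)^e(y-j)^a$ for $0\le a<d$. They are integers of polynomial bit length, and are computable in NC.

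Everything else consists of a constant number of rounds of products, inverses and determinants of matrices of polynomial size. Their entries are polynomials over $\Q$ in at most three variables, with polynomial degree and bit length. These operations are in NC~\cite{Ber84,BCP83}, and all the $\delta_v$ are computed in parallel.

\end{document}
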